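\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title[Critical Functional Calculus]{Critical Functional Calculus on Local Hardy Spaces of Differential Forms}
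\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the Hodge--Dirac operator on a complete Riemannian manifold with exponential volume growth parameter $\lambda$. Carbonaro, McIntosh and Morris proved that $D$ has a bounded $H^\infty(S^o_{\theta,r})$ functional calculus on their local Hardy spaces $h^p_D$ when $r\sin\theta>\lambda/2$. We find the exact range. It suffices that $r\sin\theta>\lambda|1/p-1/2|$, and equality is allowed when $1<p<\infty$ and the volume growth is purely exponential. Examples show that none of these conditions can be relaxed. The critical case follows from a H\"ormander theorem for multipliers with singularities on the boundary of the critical strip. This also extends Ionescu's $L^p$ multiplier theorem from rank one symmetric spaces to complete manifolds with Ricci curvature bounded from below.
\end{abstract}

\maketitle
\tableofcontents

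\section{Introduction and Main Results}

On $\R^n$, a spectral multiplier of the Laplacian is bounded on $L^p$ once it satisfies enough scale-invariant derivative estimates. On hyperbolic space, as Clerc and Stein observed in \cite{CS}, it must also continue holomorphically to a strip, whose half-width is $|1/p-1/2|$ times the exponential rate of volume growth. The finest results there allow singularities on the edge of this strip, and their proofs use spherical harmonic analysis. In this paper we obtain such results from volume growth alone.

Let $M$ be a complete connected Riemannian manifold, with distance $\rho$ and measure $\mu$, and let $V(x,R)$ be the measure of the ball $B(x,R)$. Write $D=d+d^*$ for the Hodge--Dirac operator on $L^2(\wedge T^*M)$ and $\Delta=D^2$. We use two growth conditions.

\begin{Def}
Let $\kappa,\lambda\geq0$. We call $M$ \textit{exponentially locally doubling}, with parameters $\kappa$ and $\lambda$, if
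\begin{equation}\tag{E$_{\kappa,\lambda}$}\label{E}
V(x,R)\lesssim (R/r)^\kappa e^{\lambda(R-r)}V(x,r)\qquad(x\in M,\ 0<r\leq R).
\end{equation}
We say that $M$ has at most \textit{purely exponential growth} of rate $\lambda$ if
\begin{equation}\tag{P$_{\lambda}$}\label{P}
V(x,R)\lesssim e^{\lambda R}V(x,1)\qquad(x\in M,\ R\geq1).
\end{equation}
\end{Def}

Condition \eqref{E} implies (P$_{\lambda'}$) for every $\lambda'>\lambda$. If $M$ has dimension $n\geq2$ and $\operatorname{Ric}\geq-(n-1)k^2$ with $k>0$, then the Bishop--Gromov theorem gives both (E$_{n,\lambda}$) and \eqref{P} with $\lambda=(n-1)k$.

Under \eqref{E}, Carbonaro, McIntosh and Morris constructed in \cite{CMM} the local Hardy spaces of differential forms $h^p_D$, $p\in[1,\infty]$, which localise the spaces of Auscher, McIntosh and Russ \cite{AMR}. For $\theta\in(0,\pi/2)$ and $r>0$, let $S^o_{\theta,r}$ be the union of the disc $\{|z|<r\}$ and the open bisector of half-angle $\theta$ about the real axis. Theorem 1.4 of \cite{CMM} states that
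\begin{equation}\label{calc}
\|f(D)u\|_{h^p_D}\lesssim\|f\|_\infty\|u\|_{h^p_D}\qquad\text{for all } f\in H^\infty(S^o_{\theta,r})
\end{equation}
when $r\sin\theta>\lambda/2$, and the authors suggest that this bound may be optimal. Throughout, we write
\[
\alpha=\alpha_p=|1/p-1/2|.
\]
Our principal result is as follows.

\begin{Thm}\label{main}
Let $M$ be exponentially locally doubling, let $\theta\in(0,\pi/2)$ and let $r>0$. Estimate \eqref{calc} holds in each of the following cases:
\begin{enumerate}
\item $M$ satisfies \eqref{E}, $p\in[1,\infty]$ and $r\sin\theta>\lambda\alpha_p$;
\item $M$ satisfies \eqref{P}, $p\in(1,\infty)$ and $r\sin\theta\geq\lambda\alpha_p$.
\end{enumerate}
\end{Thm}

For the local Riesz transforms, this improves the condition $a>\lambda^2/4$ of \cite{CMM}.

\begin{Cor}\label{riesz}
If $M$ satisfies \eqref{E}, $p\in[1,\infty]$ and $a>\lambda^2\alpha_p^2$, then $D(\Delta+aI)^{-1/2}$ is bounded on $h^p_D$.
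\end{Cor}

The next result shows that these ranges are exact, and that \eqref{P} cannot be weakened by any unbounded factor.

\begin{Thm}\label{sharp}
Let $\lambda>0$ and $p\in[1,\infty]\setminus\{2\}$.
\begin{enumerate}
\item There is a manifold satisfying \textup{(E$_{3,\lambda}$)} and \eqref{P} on which \eqref{calc} fails if $r\sin\theta<\lambda\alpha_p$, and also if $r\sin\theta=\lambda\alpha_p$ and $p\in\{1,\infty\}$. On this manifold, $D(\Delta+aI)^{-1/2}$ is unbounded on $h^p_D$ for $0<a\leq\lambda^2\alpha_p^2$.
\item Let $p\in(1,\infty)$ and $r\sin\theta=\lambda\alpha_p$. Then \eqref{calc} fails on a manifold that satisfies \eqref{E} for some $\kappa$. For each unbounded nondecreasing $\vartheta:[1,\infty)\to[1,\infty)$, it also fails on an exponentially locally doubling manifold with $V(x,R)\lesssim\vartheta(R)e^{\lambda R}V(x,1)$ for all $x$ and $R\geq1$.
\end{enumerate}
\end{Thm}

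When $r\sin\theta=W$, the domain $S^o_{\theta,r}$ contains the strip $\Sigma_W=\{|\im z|<W\}$ and its boundary touches that of the strip at four points. We deduce Theorem \ref{main} from a result for a larger class of multipliers. For $f\in H^\infty(\Sigma_W)$, let $f_\pm(\xi)=f(\xi\pm iW)$ denote its boundary values.

\begin{Def}\label{class}
Let $Z\subset\R$ be finite, let $\sigma\in(0,1)$ and let $s\geq\sigma$. Put $d_Z(\xi)=\min\{1,\dist(\xi,Z)\}$ and $R_Z=1+\max_{\xi\in Z}|\xi|$, with $d_\emptyset=R_\emptyset=1$. The space $\cH^{\sigma,s}_Z(\Sigma_W)$ consists of all $f\in H^\infty(\Sigma_W)$ such that both $m=f_+$ and $m=f_-$ satisfy
\begin{align}
|m(\xi+h)-m(\xi)|&\leq C\big(|h|/d_Z(\xi)\big)^\sigma&&(\xi,\ \xi+h\in\R\setminus Z),\label{hol}\\
\|m(R\,\cdot)\|_{C^s(\{1\leq|\xi|\leq4\})}&\leq C&&(R\geq R_Z),\label{hor}
\end{align}
where $C^s$ is the H\"older space. The norm of $f$ is $\|f\|_\infty$ plus the least such $C$.
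\end{Def}

\begin{Thm}\label{mult}
Suppose that $M$ satisfies \textup{(E$_{\kappa,\lambda_0}$)} for some $\lambda_0$, and \eqref{P} with $\lambda>0$. Let $p\in(1,\infty)\setminus\{2\}$, $\sigma>\alpha_p$ and $s>\kappa\alpha_p$. Then $f(D)$ is bounded on $h^p_D$ for all $f\in\cH^{\sigma,s}_Z(\Sigma_{\lambda\alpha_p})$, with norm at most a constant times that of $f$. If $Z=\emptyset$, then this also holds for $p=1$.
\end{Thm}

The condition $\sigma>\alpha_p$ is optimal (Remark \ref{sigma}). The method also gives an $L^p$ result for the Laplacian $\Delta_0$ on functions.

\begin{Cor}\label{Lp}
Let $M$ be noncompact, of dimension $n$, with Ricci curvature bounded from below, and suppose that \eqref{P} holds with $\lambda>0$. Let $0\leq b\leq\inf\operatorname{spec}\Delta_0$, $p\in(1,\infty)\setminus\{2\}$, $\sigma>\alpha_p$ and $s>n\alpha_p$. If $f\in\cH^{\sigma,s}_Z(\Sigma_{\lambda\alpha_p})$ is even, then $f(\sqrt{\Delta_0-b})$ is bounded on $L^p(M)$.
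\end{Cor}

The half-width $\lambda\alpha_p$ appears in Taylor's theorem \cite{T1} for functions on manifolds with bounded geometry, which builds on the wave equation method of \cite{CGT}. Theorem \ref{main}(1) is its counterpart for $h^p_D$. The geometric assumptions of \cite{T1} were later reduced to lower bounds on the Ricci curvature and the injectivity radius in \cite{MMV1,T2}. In these results the multiplier is regular up to the boundary of the strip. Mauceri, Meda and Vallarino allow singularities in \cite{MMV2}, but on the boundary of the strip that corresponds to $p=1$.

Singularities on the boundary of the $L^p$ strip were treated by Ionescu \cite[Theorem 8]{I} on rank one symmetric spaces, improving there on Anker's theorem \cite{A}. His result is contained in the case $Z=\{0\}$, $b=\lambda^2/4$ of Corollary \ref{Lp}. It has been extended to products by Meda and Wr\'obel \cite{MW}, and refined in rank one by Wr\'obel \cite{W}. These proofs transfer estimates from the line through the Iwasawa decomposition. We know of no earlier result of this kind under volume or curvature bounds alone.

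Our proof replaces the Iwasawa decomposition by the space-time $M\times\R$ with measure $e^{-\lambda t}\dd\mu\dd t$, in which the sections of a light cone have bounded measure. The main step is a Calder\'on--Zygmund decomposition on this space. It plays the role of the one given by Hebisch and Steger \cite{HS} for $ax+b$ groups and trees; see \cite{CAMV} for a general framework. Those constructions use nested partitions, which light cones do not provide. We instead delay each piece of the data until there is room for it along every causal path. This is in the spirit of the filling scheme of Chacon and Ornstein \cite{CO} and of the obstacle decomposition in \cite{OSS}. The return from $M\times\R$ to $M$ is a transference argument of the type in \cite{CW}.

We write $X\lesssim Y$ when $X\leq CY$ for a constant $C$ that depends only on the fixed parameters, and $X\eqsim Y$ when also $Y\lesssim X$. Operators are defined on $L^2$ by the spectral theorem. Boundedness on another space refers to an estimate on its intersection with $L^2$.

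Section \ref{S2} collects what we need from \cite{CMM}. Section \ref{S3} contains the space-time estimate, which is turned into a multiplier theorem at large scales in Section \ref{S4}. The positive results above are proved in Section \ref{S5}, and Theorem \ref{sharp} is proved in Section \ref{S6}.

\section{Local Hardy Spaces and Wave Propagation}\label{S2}

In Sections \ref{S2}--\ref{S5}, the manifold $M$ satisfies (E$_{\kappa,\lambda_0}$). We consider operators $\cD=D+\mathcal V$, where $\mathcal V$ is a smooth, pointwise self-adjoint endomorphism of $\wedge T^*M$. By \cite{Ch}, all powers of $\cD$ are essentially self-adjoint on smooth compactly supported forms, and
\begin{equation}\label{fp}
\operatorname{supp}e^{it\cD}u\subseteq\{x:\rho(x,\operatorname{supp}u)\leq|t|\}.
\end{equation}
Such an operator satisfies the hypotheses (H1--3) of \cite{CMM} with the same constants as $D$, so the spaces $h^p_\cD$ are defined.

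\begin{Not}
For a bounded function $m$ on $\R$, define the distribution $\hat m$ by $m(\xi)=\int\hat m(t)e^{it\xi}\dd t$. Its support is the \textit{spectrum} of $m$. For $\eta\in C_c^\infty(\R)$, put
\[
m[\eta]=m*\check\eta,\qquad\text{where}\quad\check\eta(\xi)=\frac1{2\pi}\int\eta(t)e^{it\xi}\dd t,
\]
so that $\widehat{m[\eta]}=\eta\hat m$. We fix an even $\omega\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and write $\omega_\tau(t)=\omega(t/\tau)$. We also fix $\Phi$ with $0\leq\hat\Phi\in C_c^\infty(0,1)$ and $\Phi(0)=1$. Note that $|\Phi|\leq1$ on the closed upper half-plane.
\end{Not}

If $m$ has spectrum in $[-\tau,\tau]$, then $m$ is entire, and $m(\cD)$ enlarges supports by a distance of at most $\tau$. This follows from \eqref{fp} by mollifying $\hat m$. If $f\in H^\infty(\Sigma_W)$, then $\hat f_-(t)=e^{Wt}\hat f(t)$, and so
\begin{equation}\label{shift}
f[\eta]=f_-[\eta](\cdot+iW)=f_-[e^{-Wt}\eta].
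\end{equation}

Fix a unit cube structure as in \cite[Section 4]{CMM}. This is a partition $\sQ$ of $M$ with $B(x_Q,\delta)\subseteq Q\subseteq B(x_Q,1)$ for a fixed $\delta>0$, so that $\mu(Q)\eqsim V(x_Q,1)$. The space $L^p_\sQ$ has the norm
\[
\|u\|_{L^p_\sQ}=\Big(\sum_{Q\in\sQ}\mu(Q)^{1-p/2}\|\one_Qu\|_2^p\Big)^{1/p},
\]
with the usual change for $p=\infty$. By Fatou's lemma, this norm is lower semicontinuous on $L^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\|u\|_{L^1_\sQ}\leq V(x,R+2)^{1/2}\|u\|_2\quad\text{if $u$ is supported in $B(x,R)$}.
\end{equation}

Fix an integer $N>\kappa/2$. For a ball $B$ of radius $r$, let $\one_0=\one_B$ and $\one_i=\one_{2^iB\setminus2^{i-1}B}$ for $i\geq1$. A form $a$ is a \textit{molecule} associated with $B$ if
\[
\|\one_ia\|_2\leq e^{-\lambda_02^{i-1}r}2^{-i}\mu(2^iB)^{-1/2}\qquad(i\geq0)
\]
and if, when $r<1$, we have $a=\cD^Nb$ where $r^{-N}b$ satisfies the same bounds. The following facts are from \cite{CMM}.

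\begin{Prop}\label{facts}\leavevmode
\begin{enumerate}
\item The spaces $L^p_\sQ$ and $h^p_\cD$ form complex interpolation scales, with $L^2_\sQ=h^2_\cD=L^2$. The $L^2$ inner product extends to a duality between $L^p_\sQ$ and $L^{p'}_\sQ$ for $p\in[1,\infty)$, and between $h^p_\cD$ and $h^{p'}_\cD$ for $p\in(1,\infty)$. The set $h^p_\cD\cap L^2$ is dense in $h^p_\cD$, and $L^p_\sQ\subseteq L^p$ for $p\leq2$.
\item If $r\sin\theta>\lambda_0/2$, then \eqref{calc} holds for $\cD$ and all $p\in[1,\infty]$. If also $\phi\in H^\infty(S^o_{\theta,r})$ satisfies $|\phi(z)|\lesssim|z|^{-\beta}$ with $\beta>\kappa/2$, then $\phi(\cD)$ is bounded from $h^p_\cD$ to $L^p_\sQ$ and from $L^p_\sQ$ to $h^p_\cD$. For $p=\infty$, the space $L^\infty_\sQ$ is replaced here by the closure of $L^1_\sQ\cap L^\infty_\sQ$.
\item If $p\in(1,\infty)$ and $u\in L^2$, then
\[
\|u\|_{h^p_\cD}\lesssim\Big\|\Big(\int_0^1\!\!\int_{B(\cdot,t)}|t^2\cD^2e^{-2t^2\cD^2}u|^2\frac{\dd\mu}{V(\cdot,t)}\frac{\dd t}t\Big)^{\frac12}\Big\|_p+\|e^{-\cD^2}u\|_{L^p_\sQ}.
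\]
\item Molecules are uniformly bounded in $h^1_\cD$. Each $u\in h^1_\cD\cap L^2$ is a sum $\sum c_na_n$ of multiples of molecules that converges in $L^2$, with $\sum|c_n|\lesssim\|u\|_{h^1_\cD}$.
\end{enumerate}
\end{Prop}

For (1), see Proposition 4.4, Corollary 7.7 and Theorems 4.8, 4.10, 7.8 and 7.11 there. Part (2) is Theorem 7.19 and Lemma 7.9, and (3) follows from that lemma and the reproducing formula in Proposition 7.2. Part (4) is Theorem 7.14. The series constructed in its proof converges in $L^2$ when applied to $u\in L^2$, by the last assertions of Theorems 3.6 and 4.6.

We need two embeddings.

\begin{Lem}\label{embed}
Let $p\in[1,2)$ and $s>\kappa\alpha$. Then $L^p_\sQ\subseteq h^p_\cD$, and $(\cD^2+a)^{-s/2}$ is bounded from $h^p_\cD$ to $L^p_\sQ$ for all sufficiently large $a$.
\end{Lem}
\begin{proof}
The form $\one_Qu$ is at most $C\mu(Q)^{1/2}\|\one_Qu\|_2$ times a molecule associated with $B(x_Q,1)$. Hence $L^1_\sQ\subseteq h^1_\cD$, and the first assertion follows by interpolation.

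Choose $\beta>\kappa/2$ with $2\alpha\beta<s$. Let $\theta=\pi/6$, $r=\lambda_0+1$ and $\phi(z)=(z^2+4r^2)^{-\beta/2}$. On $S^o_{\theta,r}$ we have $|e^{-tz^2}/\phi(z)|\lesssim t^{-\beta/2}e^{2r^2t}$ for $t>0$. By Proposition \ref{facts}(2), the same bound holds for the norm of $e^{-t\cD^2}:h^1_\cD\to L^1_\sQ$. Interpolation with $L^2$ gives $\|e^{-t\cD^2}\|_{h^p_\cD\to L^p_\sQ}\lesssim t^{-\alpha\beta}e^{2r^2t}$. It remains to integrate against $t^{s/2-1}e^{-at}\dd t$ with $a>2r^2$.
\end{proof}

\section{The Main Estimate}\label{S3}

In this section and the next, we assume \eqref{P} with $\lambda>0$, and we let $p\in[1,2)$ and $W=\lambda\alpha$. The only properties of $\cD$ that we use are self-adjointness and \eqref{fp}. The results therefore apply also to $\pm\cD-\xi$ for $\xi\in\R$.

\begin{Thm}\label{est}
Let $T\geq1$, and let $g$ have spectrum in $[0,T]$ and satisfy $\sup_\R|g|\leq1$.
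\begin{enumerate}
\item The norm of $g(\cD+iW)$ on $L^p_\sQ$ is at most $CT^\alpha$.
\item Suppose that $p>1$, that $K=\hat g$ is integrable, and that for some $\Lambda\geq1$,
\begin{equation}\label{hormander}
\int_{2n}^\infty|K(\tau)-K(\tau-n)|\dd\tau\leq\Lambda\qquad(n\in\N).
\end{equation}
Then the norm of $g(\cD+iW)$ on $L^p_\sQ$ is at most $C\Lambda^{2\alpha}$.
\end{enumerate}
The constant $C$ does not depend on $g$, $T$ or $\Lambda$.
\end{Thm}

The proof takes place on $M\times\R$ with the measure $\dd\nu=e^{-\lambda t}\dd\mu\dd t$. For families of forms $F=(F(t))_{t\in\R}$, define
\[
(U_\tau F)(t)=e^{\lambda\tau/2}e^{i\tau\cD}F(t-\tau).
\]
This is a strongly continuous unitary group on $L^2(\nu)$.

\begin{Not}
A \textit{cell} is a set $z=Q_z\times[j_z,j_z+1)$ with $Q_z\in\sQ$ and $j_z\in\Z$. Let $F_z=\one_zF$, and let $F^\sharp$ be the function equal to $F^\sharp(z)=\nu(z)^{-1/2}\|F_z\|_2$ on each cell $z$. Put $\|F\|_{\cL^p}=\|F^\sharp\|_{L^p(\nu)}$, so that $\cL^2=L^2(\nu)$.

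For an integer $n\geq0$ and $c\in\{1,3\}$, let $\Gamma^c_n(z)$ be the union of the cells $y$ with
\[
j_y=j_z+n\quad\text{and}\quad\rho(Q_y,Q_z)\leq n+c.
\]
The \textit{cone} of height $H$ over $z$ is $\Gamma^c(z,H)=\bigcup_{0\leq n\leq H}\Gamma^c_n(z)$.
\end{Not}

The cubes that occur in $\Gamma^c_n(z)$ lie in $B(x_{Q_z},n+c+4)$. Thus \eqref{P} gives
\begin{equation}\label{cone}
\nu(\Gamma^c_n(z))\lesssim\nu(z)\quad\text{and}\quad\nu(\Gamma^c(z,H))\lesssim H\nu(z)\qquad(H\geq1).
\end{equation}
If $\tau\geq0$, then by \eqref{fp} the family $U_\tau F_z$ is supported in the sets $\Gamma^1_n(z)$ with $|n-\tau|<1$. Since $\|F\|_{\cL^1}\leq\nu(E)^{1/2}\|F\|_2$ whenever $F$ is supported in a union of cells $E$, we obtain
\begin{equation}\label{L1}
\|U_\tau F_z\|_{\cL^1}\lesssim\|F_z\|_{\cL^1}\qquad(\tau\geq0).
\end{equation}

The essential ingredient is the following decomposition. We postpone its proof to the end of the section.

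\begin{Prop}\label{CZ}
Let $F\in L^2(\nu)$ be supported in finitely many cells. There are a set $\mathscr B$ of these cells and positive integers $H_z$, $z\in\mathscr B$, such that
\[
F=G+\sum_{z\in\mathscr B}\frac1{H_z}\sum_{n=H_z}^{2H_z-1}(F_z-U_nF_z),
\]
where $\|G\|_2^2\leq4\|F\|_{\cL^1}$, and the set $\Omega=\bigcup_{z\in\mathscr B}\Gamma^1(z,4H_z)$ satisfies $\nu(\Omega)\lesssim\|F\|_{\cL^1}$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{est}]
We may assume in (1) as well that $K=\hat g$ is integrable, by replacing $g$ with $g(\xi)\Phi(\epsilon\xi)$ and letting $\epsilon\to0$. Define
\[
\cT=\int_0^TK(\tau)U_\tau\dd\tau.
\]
By Stone's theorem, $\|\cT\|_{\cL^2\to\cL^2}\leq\sup_\R|g|\leq1$. Below, $F$ is supported in finitely many cells.

In case (1), the family $\cT F_z$ is supported in $\Gamma^1(z,T+1)$. Hence \eqref{cone} gives $\|\cT F_z\|_{\cL^1}\lesssim T^{1/2}\nu(z)^{1/2}\|F_z\|_2$, and so $\|\cT F\|_{\cL^1}\lesssim T^{1/2}\|F\|_{\cL^1}$.

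In case (2), apply Proposition \ref{CZ}. For $z\in\mathscr B$ and $H_z\leq n<2H_z$, we have
\[
\cT(F_z-U_nF_z)=\int_0^\infty\big(K(\tau)-K(\tau-n)\big)U_\tau F_z\dd\tau.
\]
The integral over $\tau\leq2n$ is supported in $\Omega$. By \eqref{hormander} and \eqref{L1}, the integral over $\tau>2n$ has $\cL^1$ norm at most $C\Lambda\|F_z\|_{\cL^1}$. Chebyshev's inequality now gives
\[
\nu\{(\cT F)^\sharp>2\}\leq\nu(\Omega)+\|G\|_2^2+C\Lambda\|F\|_{\cL^1}\lesssim\Lambda\|F\|_{\cL^1}.
\]
By homogeneity, $F\mapsto(\cT F)^\sharp$ is of weak type $(1,1)$ with constant $C\Lambda$.

The proof of the Marcinkiewicz theorem applies, with $F$ split according to the size of $F^\sharp$. Since $2/p-1=2\alpha$, it yields $\|\cT F\|_{\cL^p}\lesssim A\|F\|_{\cL^p}$, where $A=T^\alpha$ in case (1) and $A=\Lambda^{2\alpha}$ in case (2).

Finally, let $u\in L^2$ be supported in finitely many cubes. Take $F(t)=e^{\lambda t/p}\one_{[0,L)}(t)u$, where $L$ is a large integer. Since $\lambda/p-\lambda/2=W$, we have
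\[
(\cT F)(t)=e^{\lambda t/p}\int_0^TK(\tau)e^{-W\tau}e^{i\tau\cD}u\dd\tau=e^{\lambda t/p}g(\cD+iW)u\qquad(T\leq t<L).
\]
For any form $v$ and any $j\in\Z$, the $p$th power of the $\cL^p$ norm of $e^{\lambda t/p}\one_{[j,j+1)}(t)v$ equals $c\|v\|^p_{L^p_\sQ}$, where $c>0$ depends only on $\lambda$ and $p$. Therefore
\[
(L-T-1)\|g(\cD+iW)u\|_{L^p_\sQ}^p\lesssim A^pL\|u\|_{L^p_\sQ}^p.
\]
Let $L\to\infty$, and then remove the support condition on $u$ by lower semicontinuity.
\end{proof}

It remains to prove Proposition \ref{CZ}. A \textit{path} is a map $\gamma:\Z\to M$ with $\rho(\gamma(j),\gamma(j+1))\leq1$ for all $j$. We write $z\in\gamma$ if $\gamma(j_z)\in\overline{Q_z}$. The next lemma says that the orthogonality of waves can be tested one path at a time.

\begin{Lem}\label{bessel}
Let $\mathscr Z$ be a finite set of cells, and let $b_z>0$ satisfy $\sum_{z\in\mathscr Z,\,z\in\gamma}b_z\leq1$ for every path $\gamma$. Then, for all $n\in\Z$ and $F\in L^2(\nu)$,
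\[
\Big\|\sum_{z\in\mathscr Z}U_{n-j_z}F_z\Big\|_2^2\leq\sum_{z\in\mathscr Z}b_z^{-1}\|F_z\|_2^2.
\]
\end{Lem}
\begin{proof}
Let $Y\in L^2(\nu)$ and $Y_j=U_{j-n}Y$. By duality and the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{carleson}
\sum_{z\in\mathscr Z}b_z\|\one_zY_{j_z}\|_2^2\leq\|Y\|_2^2.
\end{equation}
Define functions $m_j$ on $M$ by setting $m_j=0$ for $j<\min j_z$, and then
\[
m_j'(x)=\max_{\rho(x,y)\leq1}m_{j-1}(y),\qquad m_j=m_j'+\sum_{z\in\mathscr Z,\ j_z=j}b_z\one_{\overline{Q_z}}.
\]
These functions are upper semicontinuous and compactly supported. By induction, $m_j(x)$ is a sum of the numbers $b_z$ along part of a path with $\gamma(j)=x$. Hence $m_j\leq1$.

For $h>0$, the set $E'=\{m_j'\geq h\}$ is the closed $1$-neighbourhood of $E=\{m_{j-1}\geq h\}$. Regard these as subsets of $M\times\R$. By \eqref{fp}, we have $\one_EY_{j-1}=\one_EU_{-1}\one_{E'}Y_j$, and so $\|\one_EY_{j-1}\|_2^2\leq\|\one_{E'}Y_j\|_2^2$. Integration in $h$ gives
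\[
\int m_{j-1}|Y_{j-1}|^2\dd\nu\leq\int m_j'|Y_j|^2\dd\nu\leq\int m_j|Y_j|^2\dd\nu-\sum_{j_z=j}b_z\|\one_zY_j\|_2^2.
\]
Summing over $j\leq\max j_z$ and using $m_j\leq1$, we obtain \eqref{carleson}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CZ}]
List the cells with $F_z\neq0$ in an order $\prec$ for which $j_z$ is nondecreasing. We choose $H_z\in\{1,2,4,\dots\}$ recursively, and write $I_z=[j_z+H_z,j_z+2H_z)$. Let $H_z$ be the least value for which
\begin{equation}\label{rule}
\sum_{y\preceq z,\ y\in\gamma}\frac{F^\sharp(y)}{H_y}\one_{I_y}(n)\leq1\qquad\text{for all paths $\gamma$ and all $n\in\Z$}.
\end{equation}
Such a value exists, because \eqref{rule} holds once $H_z\geq F^\sharp(z)$ and $I_z$ lies beyond all the earlier intervals. Let $\mathscr B=\{z:H_z\geq2\}$.

We first estimate $G$. We have
\[
G=\sum_{H_z=1}F_z+\sum_{n\in\Z}G_n,\qquad\text{where}\quad G_n=\sum_{z\in\mathscr B,\ n\in I_z}\frac1{H_z}U_{n-j_z}F_z.
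\]
If $H_z=1$, then $F^\sharp(z)\leq1$ by \eqref{rule}. The squared norm of the first sum is thus at most $\sum_zF^\sharp(z)\nu(z)=\|F\|_{\cL^1}$. By \eqref{rule} for the last cell, Lemma \ref{bessel} applies to $G_n$ with $b_z=F^\sharp(z)/H_z$, and gives
\[
\|G_n\|_2^2\leq\sum_{z:\,n\in I_z}\frac{F^\sharp(z)\nu(z)}{H_z}.
\]
Each $G_n$ is supported in $M\times[n,n+1)$, and $I_z$ contains $H_z$ integers. Hence $\|\sum_nG_n\|_2^2\leq\|F\|_{\cL^1}$, which proves the bound for $G$.

We now estimate $\Omega$. Let $z\in\mathscr B$. Condition \eqref{rule} fails with $H_z/2$ in place of $H_z$, although it holds without the term $y=z$. So there are a path $\gamma$ with $z\in\gamma$ and an integer $n\geq j_z+H_z/2$ such that
\[
\sum_{y\in\mathscr Y}\frac{F^\sharp(y)}{H_y}>\frac12,\qquad\text{where}\quad\mathscr Y=\{z\}\cup\{y\prec z:y\in\gamma,\ n\in I_y\}.
\]
For $y\in\mathscr Y\setminus\{z\}$ we have $j_y\leq j_z$ and $n<j_y+2H_y$. It follows that
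\[
H_z<4H_y\quad\text{and}\quad\rho(Q_y,Q_z)\leq j_z-j_y<2H_y.
\]
Since $Q_z$ has diameter at most $2$, we conclude that $\Gamma^1(z,4H_z)\subseteq\Gamma^3(y,18H_y)$ for every $y\in\mathscr Y$. As this holds for each $z\in\mathscr B$,
\[
\one_\Omega\leq2\sum_y\frac{F^\sharp(y)}{H_y}\one_{\Gamma^3(y,18H_y)}.
\]
Integrating and using \eqref{cone}, we obtain $\nu(\Omega)\lesssim\|F\|_{\cL^1}$.
\end{proof}

\section{Multipliers on $L^p_\sQ$}\label{S4}

We now pass from functions with one-sided spectrum to functions on the strip.

\begin{Thm}\label{global}
Let $\sigma\in(\alpha,1)$, and let $Z$ be finite, with $Z=\emptyset$ if $p=1$. If $f\in H^\infty(\Sigma_W)$ and $f_\pm$ satisfy \eqref{hol}, then $f(\cD)$ is bounded on $L^p_\sQ$. Its norm is controlled by $\|f\|_\infty$ and the constant in \eqref{hol}.
\end{Thm}
\begin{proof}
For $l\geq0$, let $\eta_l=\one_{(0,\infty)}(\omega_{2^{l+1}}-\omega_{2^l})$, which is supported in $[2^l,2^{l+2}]$. Put $\chi_L=\sum_{l\leq L}\eta_l$. As $L\to\infty$,
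\[
f[\omega]+f[\chi_L]+f[\chi_L(-\,\cdot)]=f[\omega_{2^{L+1}}]\to f
\]
uniformly on $\R$. The operator $f[\omega](\cD)$ is bounded on $L^1_\sQ$ by \eqref{cs}, and hence on $L^p_\sQ$ by interpolation. The third term has the form of the second, with $f(-z)$ and $-\cD$ in place of $f(z)$ and $\cD$. By \eqref{shift}, it therefore suffices to bound $g(\cD+iW)$ uniformly in $L$, where
\[
g=\sum_{l\leq L}g_l\quad\text{and}\quad g_l=f_-[\eta_l].
\]
This will use \eqref{hol} only for $f_-$.

Suppose first that $Z=\emptyset$. Since $\int\check\eta_0=0$, we have
\begin{equation}\label{gl}
g_l(\xi)=\int\big(f_-(\xi-2^{-l}h)-f_-(\xi)\big)\check\eta_0(h)\dd h.
\end{equation}
Hence $\|g_l\|_\infty\lesssim2^{-l\sigma}$. Theorem \ref{est}(1) bounds $g_l(\cD+iW)$ by $C2^{l(\alpha-\sigma)}$, which is summable.

In general, write $Z=\{\xi_1,\dots,\xi_n\}$. For each $k$, let $P_k$ be a polynomial times $e^{-z^2}$ such that $P_k(\xi_j-iW)=\delta_{jk}$, and let $P_0=1-\sum_{k\geq1}P_k$. Multiplication by a bounded Lipschitz function that vanishes at $\xi_j$ removes $\xi_j$ from the set $Z$ in \eqref{hol}, because $\sigma<1$. So the previous case applies to $fP_0$. For $k\geq1$, the function $m=(fP_k)_-$ satisfies
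\[
|m(\xi+h)-m(\xi)|\lesssim(|h|/|\xi-\xi_k|)^\sigma,
\]
where we use the decay of $P_k$ and $P_k'$ for large $\xi$. We replace $f$ by $(fP_k)(\cdot+\xi_k)$ and $\cD$ by $\cD-\xi_k$. By \eqref{gl}, we may thus assume that
\begin{equation}\label{size}
|g_l(\xi)|\lesssim(1+2^l|\xi|)^{-\sigma}\qquad(\xi\in\R).
\end{equation}

We also have $\|g\|_\infty\lesssim1$. Indeed, \eqref{shift} gives
\[
g=f_-[\omega_{2^{L+1}}]-f_-[\omega]-f[e^{Wt}\chi_L(-t)],
\]
and the functions $e^{Wt}\chi_L(-t)$ form a bounded set in the Schwartz space.

Next we decompose $g$ in a way that keeps its spectrum in $[0,\infty)$. Let $\Psi_0=\Phi$ and $\Psi_k(\xi)=\Phi(2^{-k}\xi)-\Phi(2^{1-k}\xi)$ for $k\geq1$. Define
\[
g_{l,k}(\xi)=g_l(\xi)\Psi_k(2^l\xi)\quad\text{and}\quad G_k=\sum_{l\leq L}g_{l,k}.
\]
Then $g_{l,k}$ has spectrum in $[2^l,5\cdot2^l]$, and $\sum_kG_k$ converges boundedly to $g$ on both $\R$ and $\R+iW$. With $y=2^{l-k}|\xi|$, estimate \eqref{size} gives
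\[
|g_{l,k}(\xi)|\lesssim2^{-k\sigma}y^{-\sigma}\min\{y,y^{-2}\}\qquad(k\geq1).
\]
Summing in $l$, we get $\|G_k\|_\infty\lesssim2^{-k\sigma}$ for $k\geq1$. This holds for $k=0$ as well, since $G_0=g-\sum_{k\geq1}G_k$.

For all $k\geq0$ we have $|g_{l,k}(\xi)|\lesssim2^{-k\sigma}(1+y)^{-2}$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $K_{l,k}=\hat g_{l,k}$ satisfies
\[
\|K_{l,k}\|_1\lesssim2^{k(1/2-\sigma)}\quad\text{and}\quad\|K_{l,k}'\|_1\lesssim2^{k(1/2-\sigma)}2^{k-l}.
\]
The difference $K_{l,k}(\tau)-K_{l,k}(\tau-n)$ vanishes for $\tau\geq2n$ unless $5\cdot2^l\geq n$. Therefore
\[
\int_{2n}^\infty|\hat G_k(\tau)-\hat G_k(\tau-n)|\dd\tau\lesssim2^{k(1/2-\sigma)}\sum_{5\cdot2^l\geq n}\min\{1,n2^{k-l}\}\lesssim(k+1)2^{k(1/2-\sigma)}.
\]
Theorem \ref{est}(2), applied to a multiple of $2^{k\sigma}G_k$ with $\Lambda\eqsim(k+1)2^{k/2}$, bounds $G_k(\cD+iW)$ by $C(k+1)2^{k(\alpha-\sigma)}$. This is summable in $k$.
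\end{proof}

\section{Multipliers on $h^p_\cD$}\label{S5}

It remains to treat the part of a multiplier with spectrum near the origin. The argument is a local version of those used for doubling spaces in \cite{DY,KU}.

\begin{Lem}\label{single}
Let $v\in L^2$ be supported in a ball $B$ of radius $R$. Let $\tau\in(0,4]$, and let $g$ have spectrum in $[-\tau,\tau]$ and satisfy $|g(\xi)|\leq\min\{1,|\tau\xi|^N\}$ on $\R$. Then
\[
\|g(\cD)v\|_{h^1_\cD}\lesssim(1+\tau/R)^{\kappa/2}\mu(B)^{1/2}\|v\|_2.
\]
\end{Lem}
\begin{proof}
The form $g(\cD)v$ is supported in the concentric ball $B'$ of radius $R+\tau$. If $R+\tau\geq1$, then the result follows from Lemma \ref{embed}, \eqref{cs} and (E$_{\kappa,\lambda_0}$).

Suppose that $R+\tau<1$. The function $\xi^{-N}g(\xi)$ is bounded by $\tau^N$ and has spectrum in $[-\tau,\tau]$, by the Paley--Wiener theorem. So $g(\cD)v=\cD^Nb$, where $b$ is supported in $B'$ and $\|b\|_2\leq\tau^N\|v\|_2$. Thus $g(\cD)v$ is at most $C\mu(B')^{1/2}\|v\|_2$ times a molecule, and we apply (E$_{\kappa,\lambda_0}$).
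\end{proof}

\begin{Lem}\label{local}
Let $p\in[1,2)$ and $k\geq0$. For $j\geq k$, let $\tau_j=2^{k-j+2}$, and suppose that $g_j$ has spectrum in $[-\tau_j,\tau_j]$ and satisfies
\[
|g_j(\xi)|\leq\min\{|2^{-j}\xi|,|2^{-j}\xi|^{-1}\}^{N+1}\qquad(\xi\in\R).
\]
Then the norm of $\sum_jg_j(\cD)$ on $h^p_\cD$ is at most $C(k+1)2^{k\kappa\alpha}$.
\end{Lem}
\begin{proof}
The sum $\sum_j|g_j|$ is bounded. By interpolation and Proposition \ref{facts}(4), it suffices to show that $\|\sum_jg_j(\cD)a\|_{h^1_\cD}\lesssim(k+1)2^{k\kappa/2}$ for a molecule $a$, associated with a ball of radius $r$. We divide the indices into three groups.

The sum of the $g_j$ with $\tau_j\leq r$ is a bounded multiple of a function as in Lemma \ref{single}, with $\tau$ the largest of these $\tau_j$. Applying that lemma to each $\one_ia$, we see that this group contributes at most $C\sum_i2^{-i}$.

There are at most $k+2$ indices with $2^{-j}\leq r<\tau_j$. For these we have $\tau_j/r\leq2^{k+2}$, so in the same way each contributes at most $C2^{k\kappa/2}$.

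If $2^{-j}>r$, then $r<1$ and $g_j(\cD)a=2^{jN}\tilde g_j(\cD)b$, where $\tilde g_j(\xi)=(2^{-j}\xi)^Ng_j(\xi)$. Lemma \ref{single}, applied to $\tilde g_j$ and each $\one_ib$, bounds this term by $C2^{k\kappa/2}(2^jr)^{N-\kappa/2}$. Since $N>\kappa/2$, the sum over these $j$ is at most $C2^{k\kappa/2}$.
\end{proof}

Theorem \ref{mult} is the case $\mathcal V=0$ of the following result.

\begin{Thm}\label{general}
The conclusion of Theorem \ref{mult} holds for every operator $\cD=D+\mathcal V$ as in Section \ref{S2}, with $h^p_\cD$ in place of $h^p_D$.
\end{Thm}
\begin{proof}
The class of multipliers is invariant under $f\mapsto\overline{f(\bar z)}$, so by duality we may assume that $p<2$. Let $W=\lambda\alpha$ and suppose that $f$ has norm $1$. Let $m$ be either of $f_\pm$. For $|\xi|\geq2R_Z$, let $P_\xi$ be the Taylor polynomial of $m$ at $\xi$ of degree $\lceil s\rceil-1$. Then $R_\xi(h)=m(\xi+h)-P_\xi(h)$ satisfies
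\begin{equation}\label{taylor}
|R_\xi(h)|\lesssim|h/\xi|^s\qquad(h\in\R).
\end{equation}
This follows from \eqref{hor} for $|h|\leq|\xi|/2$, and otherwise from the bounds on $m$ and on the coefficients of $P_\xi$.

Choose $\Theta$ with $\hat\Theta\in C_c^\infty(-1,1)$ such that $\Theta-1$ vanishes at $0$ to order at least $N+1+s$. Write
\[
f=(1-\Theta)f[\omega]+f_1,\qquad\text{where}\quad f_1=f-f[\omega]+\Theta f[\omega].
\]

We first treat $f_1$. Convolution with $\check\omega$ commutes with taking boundary values, and it reproduces polynomials. So the boundary value $m_1=m-m[\omega]$ of $f-f[\omega]$ satisfies $m_1(\xi+\cdot)=R_\xi-R_\xi*\check\omega$. By \eqref{taylor},
\[
|m_1(\xi)|\lesssim|\xi|^{-s}\quad\text{and}\quad|m_1(\xi+h)-m_1(\xi)|\lesssim|\xi|^{-s}|h|^\sigma
\]
for $|\xi|\geq2R_Z$ and $|h|\leq1$. Also, $m[\omega]$ is Lipschitz, and $\Theta$ and $\Theta'$ decay rapidly on horizontal strips. Fix $a>W^2$ as in Lemma \ref{embed}. It follows that $F(z)=(z^2+a)^{s/2}f_1(z)$ has bounded boundary values that satisfy \eqref{hol}. By the Phragm\'en--Lindel\"of principle, $F\in H^\infty(\Sigma_W)$. Lemma \ref{embed} and Theorem \ref{global} show that $f_1(\cD)=F(\cD)(\cD^2+a)^{-s/2}$ is bounded from $h^p_\cD$ to $L^p_\sQ\subseteq h^p_\cD$.

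We now treat $(1-\Theta)f[\omega]$. For $\tau\in(0,1]$, the functions $e^{-W\tau t}(\omega(t)-\omega(2t))$ form a bounded set in $C_c^\infty(\R\setminus\{0\})$, so all the moments of their transforms vanish. By \eqref{shift} and \eqref{taylor}, together with the boundedness of $f_-$,
\begin{equation}\label{piece}
|f[\omega_\tau-\omega_{\tau/2}](\xi)|\lesssim(1+\tau|\xi|)^{-s}\qquad(\xi\in\R).
\end{equation}
Let $\Theta_j(\xi)=\Theta(2^{-j}\xi)-\Theta(2^{1-j}\xi)$, so that $1-\Theta=\sum_{j\geq1}\Theta_j$. For $j\geq1$, define
\[
g_{j,0}=\Theta_j\,f[\omega_{2^{-j}}]\quad\text{and}\quad g_{j,k}=\Theta_j\,f[\omega_{2^{k-j}}-\omega_{2^{k-j-1}}]\qquad(1\leq k\leq j).
\]
Then $(1-\Theta)f[\omega]=\sum_{k\geq0}\sum_{j\geq\max\{k,1\}}g_{j,k}$. By \eqref{piece} and the choice of $\Theta$, the functions $c2^{ks}g_{j,k}$ satisfy the hypotheses of Lemma \ref{local} for a fixed $c>0$. The norm of the corresponding operator on $h^p_\cD$ is therefore at most $C\sum_k(k+1)2^{k(\kappa\alpha-s)}<\infty$.
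\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{riesz}]
The case $p=2$ is the spectral theorem, and for $p\in\{1,\infty\}$ part (1) is the theorem of \cite{CMM}. Otherwise, put $W=r\sin\theta$ and $\lambda'=W/\alpha$. In both cases of the theorem, $M$ satisfies (P$_{\lambda'}$).

Let $Z=\{\pm r\cos\theta\}$. We have $\Sigma_W\subseteq S^o_{\theta,r}$, and the distance from $\xi\pm iW$ to the complement of $S^o_{\theta,r}$ is at least $c\dist(\xi,Z)$. Cauchy's estimates give
\[
|f_\pm^{(k)}(\xi)|\lesssim_k\|f\|_\infty\dist(\xi,Z)^{-k}\qquad(k\geq0).
\]
So $H^\infty(S^o_{\theta,r})$ embeds continuously in $\cH^{\sigma,s}_Z(\Sigma_W)$ for all $\sigma$ and $s$, and Theorem \ref{mult} applies with $\lambda'$.

For the corollary, choose $r<\sqrt a$ and $\theta$ with $r\sin\theta>\lambda\alpha$. Then $z(z^2+a)^{-1/2}$ belongs to $H^\infty(S^o_{\theta,r})$.
\end{proof}

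\begin{proof}[Proof of Corollary \ref{Lp}]
The manifold satisfies (E$_{n,\lambda_0}$) for some $\lambda_0$. By \cite[Theorem 2.1]{Su}, there is a smooth $\varphi>0$ with $\Delta_0\varphi=b\varphi$. Let $d_\varphi=\varphi\,d\,\varphi^{-1}$ and $\cD=d_\varphi+d_\varphi^*$. This operator has the form $D+\mathcal V$. Its square preserves degrees and equals $\Delta_0-b$ on functions. As $f$ is even, $f(\cD)=f(\sqrt{\Delta_0-b})$ on functions.

We claim that $\|u\|_{h^q_\cD}\lesssim\|u\|_q$ for functions $u\in L^2\cap L^q$ and all $q\in(1,\infty)$. The Harnack inequality of Li and Yau \cite{LY} gives
\[
|e^{-t^2\Delta_0}v(y)|\lesssim e^{-2t^2\Delta_0}|v|(x)\qquad(0<t\leq1,\ \rho(x,y)\leq2t).
\]
With $v_t=t^2(\Delta_0-b)e^{-t^2\Delta_0}u$, Proposition \ref{facts}(3) thus implies that
\[
\|u\|_{h^q_\cD}\lesssim\Big\|\Big(\int_0^1\big(e^{-2t^2\Delta_0}|v_t|\big)^2\frac{\dd t}t\Big)^{\frac12}\Big\|_q+\|e^{-2\Delta_0}|u|\|_q.
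\]
The heat semigroup is a symmetric diffusion semigroup, so Stein's maximal and Littlewood--Paley theorems \cite{St} apply to it. The maximal theorem allows us to remove $e^{-2t^2\Delta_0}$ from the square function: for $q\geq2$, use $(e^{-t\Delta_0}|v|)^2\leq e^{-t\Delta_0}|v|^2$ and duality in $L^{q/2}$, and for $q<2$ take adjoints. The two theorems then give $\|(\int_0^1|v_t|^2\dd t/t)^{1/2}\|_q\lesssim\|u\|_q$, which proves the claim.

By Theorem \ref{general} and the claim for $q=p$ and $q=p'$, we have
\[
|\langle f(\cD)u,v\rangle|\lesssim\|u\|_{h^p_\cD}\|v\|_{h^{p'}_\cD}\lesssim\|u\|_p\|v\|_{p'}
\]
for all $u,v\in C_c^\infty(M)$.
\end{proof}

\section{Optimality}\label{S6}

All of our examples are warped products. Fix $\lambda>0$. Let $w$ be a smooth even function, nondecreasing on $[0,\infty)$, with $w(0)=1$ and $|w'|\leq\lambda w/2$. Put $J(x)=w(x)\cosh\lambda x$, and let $M_w$ be $\R\times(\R/\Z)^2$ with the complete metric
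\[
dx^2+J(x)(dy_1^2+dy_2^2).
\]
Its Riemannian measure is $J(x)\dd x\dd y$.

\begin{Lem}\label{vol}
On $M_w$, we have $V((x,y),R)\eqsim R^3$ for $R\leq1$, and
\[
V((x,y),R)\eqsim e^{\lambda R}w(|x|+R)/w(x)\qquad(R\geq1).
\]
\end{Lem}
\begin{proof}
The first estimate holds because $J\geq1$ and $\log J$ is Lipschitz. Let $R\geq1$ and $x\geq0$. The ball contains all points $(x',y')$ with $x+R-1<x'<x+R-\frac12$ and $|y'-y|<\frac12J(x)^{-1/2}$. This gives the lower bound.

For the upper bound, let $(x',y')$ be in the ball. Put $\ell=x+R-|x'|\geq0$ and $h=x-\ell/2$. Join $(x,y)$ to $(x',y')$ by a curve of speed at most $1$ on $[0,R]$. Its first coordinate satisfies
\[
|x(\tau)|\geq\max\{x-\tau,|x'|-R+\tau\}=h+|\tau-\ell/2|.
\]
If $h\geq0$, then $J(x(\tau))\geq\frac12J(h)e^{\lambda|\tau-\ell/2|}$, and so $|y'-y|\leq\int_0^RJ(x(\tau))^{-1/2}\dd\tau\lesssim J(h)^{-1/2}$. In all cases, the section of the ball at $x'$ thus has area at most $CJ(x')/J(h^+)$, where $h^+=\max\{h,0\}$. Since $|x'|-h=R-\ell/2$ and $w(x)\leq e^{\lambda\ell/4}w(h^+)$, this is at most
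\[
Ce^{\lambda R-\lambda\ell/4}w(x+R)/w(x).
\]
Integration in $x'$ completes the proof.
\end{proof}

It follows that every $M_w$ satisfies (E$_{3,3\lambda/2}$). The manifold $M_1$ satisfies (E$_{3,\lambda}$) and \eqref{P}. For $\beta\geq3$, the weight
\begin{equation}\label{poly}
w(x)=(1+\lambda^2x^2/\beta^2)^{\beta/2}
\end{equation}
is admissible. It satisfies $w(x+R)\leq(R/r)^\beta w(x+r)$ for $x\geq0$ and $0<r\leq R$, so $M_w$ satisfies (E$_{\beta,\lambda}$).

We now reduce boundedness on $h^p_D$ to a weighted inequality on the line.

\begin{Prop}\label{nec}
Let $p\in[1,2)$ and $W=\lambda\alpha$. Let $f$ be a bounded Borel function on $\R$. Suppose that, on $M_w$, either $f(D)$ has norm at most $A$ on $h^p_D$, or $\bar f(D)$ has norm at most $A$ on $h^{p'}_D$. Put $F(\xi)=e^{-3\xi^2}f(\xi)$ and $K(t)=e^{Wt}\hat F(-t)$. Then
\begin{equation}\label{weighted}
\|w^\alpha\,(K*u)\|_{L^p(\R)}\lesssim A\|w^\alpha u\|_{L^p(\R)}
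\end{equation}
for all bounded $u$ with compact support in $[0,\infty)$. If $w=1$, then $F$ extends to a bounded holomorphic function on $\{0<\im z<W\}$, and $F(\cdot+iW)$ is a Fourier multiplier of $L^p(\R)$.
\end{Prop}
\begin{proof}
By Proposition \ref{facts}(2), and duality in the second case, $e^{-D^2}f(D)e^{-D^2}$ has norm at most $CA$ on $L^p_\sQ$.

Let $\varpi=dy_1+i\,dx\wedge dy_1$, so that $|\varpi|^2=2/J$. For functions $u$ and $v$ of $x$, we have
\[
D(u\,dy_1+v\,dx\wedge dy_1)=-v'\,dy_1+u'\,dx\wedge dy_1.
\]
Hence $D(u\varpi)=-iu'\varpi$ and $e^{itD}(u\varpi)=u(\cdot+t)\varpi$. Also $\|u\varpi\|_2^2=2\|u\|_{L^2(\R)}^2$. It follows that $m(D)(u\varpi)=(m(-i\partial_x)u)\varpi$ for every bounded Borel function $m$. Note that $\|u\varpi\|_p=\sqrt2\,\|J^\alpha u\|_{L^p(\R)}$.

If $|x'-x|\leq2$, then $|e^{\partial_x^2}u(x')|\lesssim(e^{-(\cdot)^2/8}*|u|)(x)$. Since $\log J$ is Lipschitz, this implies that
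\[
\|e^{-D^2}(u\varpi)\|_{L^p_\sQ}\lesssim\|J^\alpha(e^{-(\cdot)^2/8}*|u|)\|_{L^p(\R)}\lesssim\|J^\alpha u\|_{L^p(\R)}.
\]
Using $L^p_\sQ\subseteq L^p$, we obtain $\|J^\alpha F(-i\partial_x)u\|_p\lesssim A\|J^\alpha u\|_p$. Apply this to $e^{-Wx}u$. We have $J^\alpha\gtrsim w^\alpha e^{Wx}$ on $\R$, with equivalence on $[0,\infty)$, and \eqref{weighted} follows.

If $w=1$, then by translation invariance $K$ acts boundedly on $L^p(\R)$ by convolution. So $e^{-Wt}\hat F=\hat m$ for a Fourier multiplier $m$ of $L^p(\R)$, which is in particular bounded. For $0<y<W$, we have
\[
e^{-yt}\hat F=\frac{\sinh(W-y)t}{\sinh Wt}\hat F+\frac{\sinh yt}{\sinh Wt}\hat m.
\]
The two quotients are the transforms of the Poisson kernels of the strip. Hence the bounded harmonic function with boundary values $F$ and $m$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The domain $S^o_{\theta,r}$ is symmetric about the real axis, and $z(z^2+a)^{-1/2}$ is real on $\R$. By the two alternatives in Proposition \ref{nec}, it suffices to treat $p<2$. Put $W=\lambda\alpha$ and $\xi_0=r\cos\theta$.

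To prove (1), we use $M_1$. If $r\sin\theta<y<W$, then $f(z)=(z-\xi_0-iy)^{-1}$ belongs to $H^\infty(S^o_{\theta,r})$ but has a pole in the strip, which contradicts Proposition \ref{nec}. If $0<a\leq W^2$, then $z(z^2+a)^{-1/2}$ is unbounded as $z\to i\sqrt a$ within the strip, which gives the same contradiction. If $p=1$ and $r\sin\theta=W$, take $f(z)=(z-\xi_0-iW)^i$, with the branch cut running vertically upwards. Then $f\in H^\infty(S^o_{\theta,r})$, but $F(\cdot+iW)$ is discontinuous at $\xi_0$, so it is not a Fourier multiplier of $L^1(\R)$.

To prove (2), suppose that \eqref{calc} holds on $M_w$ with $r\sin\theta=W$. Let $\zeta=\xi_0+iW$ and
\[
f_L(z)=(L(z-\zeta)-i)^{-1}\qquad(L\geq1).
\]
The pole of $f_L$ is at distance at least $\min\{\cos\theta,\sin\theta\}/L$ from $S^o_{\theta,r}$, so $\|f_L\|_\infty\lesssim1$. The corresponding kernel $K$ is the convolution of $\frac iLe^{i\xi_0t-t/L}\one_{(0,\infty)}(t)$ with a fixed function $k$ of Gaussian decay, for which $\int k(t)e^{-it\xi}\dd t=e^{-3(\xi+iW)^2}$. Therefore
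\[
K(t)=\tfrac iLe^{i\xi_0t-t/L}\big(e^{-3\zeta^2}+o(1)\big)
\]
as $L\to\infty$, uniformly for $t\geq L$.

Let $x_0\geq0$, $0<\ell\leq L$ and $u(x)=e^{i\xi_0x}\one_{[x_0,x_0+\ell]}(x)$. For large $L$, we have $|K*u|\gtrsim\ell/L$ on $[x_0+2L,x_0+3L]$. Hence \eqref{weighted} gives
\begin{equation}\label{Ap}
\Big(\frac{w(x_0+2L)}{w(x_0+\ell)}\Big)^\alpha\lesssim\Big(\frac L\ell\Big)^{1-1/p}.
\end{equation}
Taking $x_0=0$ and $\ell=1$, we see that this fails for the weight \eqref{poly} when $\beta\alpha>1-1/p$. This proves the first assertion of (2).

Given $\vartheta$, choose $L_k\geq k\max\{1,4/\lambda\}$ with $\vartheta(L_k/k)\geq e^{k^2}$. Choose intervals $I_k=[x_k,x_k+L_k]$ with $x_1\geq L_1$ and $x_k\geq x_{k-1}+L_{k-1}+L_k$. On $[0,\infty)$, let $\log w$ increase by $k$ across $I_k$, with slope at most $2k/L_k$, and let it be locally constant elsewhere. Then \eqref{Ap} fails for $\ell=L=L_k$ and $x_0=x_k-L_k$ as $k\to\infty$.

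It remains to check the volume growth. Let $x\geq0$ and $R\geq1$, and let $I_k$ be the last of the intervals that meets $[x,x+R]$, if any does. If $R\geq L_k/k$, then $w(x+R)/w(x)\leq e^{k^2}\leq\vartheta(R)$. Otherwise $[x,x+R]$ meets no other interval, and the quotient is at most $e^2$. Lemma \ref{vol} now gives the required bound.
\end{proof}

\begin{Rem}\label{sigma}
Theorem \ref{mult} fails on $M_1$ for $\sigma=\alpha$, even when $Z=\emptyset$. Let $p\in(1,2)$, and let $(\epsilon_n)$ be the Rudin--Shapiro signs. The sum $P(\xi)=\sum_{n\geq1}\epsilon_nn^{-1/p}e^{-in\xi}$ is H\"older continuous of order $\alpha$, because its $j$th dyadic block is $O(2^{-j\alpha})$. Choose $\chi\in C_c^\infty(\R)$ whose $2\pi$-periodisation is $1$. The convolution kernel $K_0$ of the multiplier $\chi P$ is band-limited and has $K_0(n)=\epsilon_nn^{-1/p}$ for $n\geq1$. So $K_0\notin L^p$, and $\chi P$ is not a multiplier of $L^p(\R)$.

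The kernel $K_0$ and its derivatives decay rapidly as $t\to-\infty$. Cut it off smoothly to obtain $K_1$, which vanishes for $t\leq-1$ and equals $K_0$ for $t\geq0$. Put $f(z)=\int K_1(t)e^{-Wt-itz}\dd t$. Then $f_-$ and $f_+-\chi P$ are Schwartz functions, so $f\in\cH^{\alpha,s}_\emptyset(\Sigma_W)$ for every $s\geq\alpha$. By Proposition \ref{nec}, $f(D)$ is unbounded on $h^p_D$.
\end{Rem}

\begin{Rem}
Proposition \ref{nec} shows that a multiplier which is admissible on all manifolds satisfying \eqref{P} must have boundary values that are locally Fourier multipliers of $L^p(\R)$. We do not know whether this necessary condition can replace \eqref{hol} in general. Conditions of that kind are used on rank one symmetric spaces in \cite{W}. We have also not addressed the non-self-adjoint operators that are admitted in \cite{CMM}.
\end{Rem}

\end{document}
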